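\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A scaling argument for the mass-decreasing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Haslhofer's theorem that the mass-decreasing flow exists for all times, preserves asymptotic flatness and nonnegative integrable scalar curvature, and strictly lowers the mass of nonflat metrics. In dimension three, a scale-invariant curvature bound already shows that the Ricci flow changes the metric by a term which the mass does not see. The conformal factor is controlled by a capacity estimate. The proof uses no theory of weighted function spaces, no sharp curvature decay along the flow, and no evolution equation for the mass or for the total scalar curvature.
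\end{abstract}

\maketitle

\section{Introduction}

Consider an asymptotically flat three-manifold $(M,g)$ whose scalar curvature $R$ is nonnegative and integrable. Its ADM-mass \cite{ADM,Ba} is a limit of fluxes through coordinate spheres,
\begin{equation}\label{mass}
m(g):=\lim_{r\to\infty}m_r(g),\qquad m_r(g):=\int_{S_r}\left(\partial_jg_{ij}-\partial_ig_{jj}\right)dA^i.
\end{equation}
Building on the deformation arguments of Schoen and Yau \cite{SY}, Haslhofer \cite{H} constructed a flow that lowers this quantity. It alternates between Ricci flow with surgery and conformal changes to scalar flat metrics. His main theorem \cite[Theorem 3]{H} says that this can be continued forever within the same class of manifolds, and computes the mass lost at each step.\\

Apart from the Ricci flow with surgery, which is part of the definition of the flow, the proof in \cite{H} rests on two analytic inputs. The first is that the Ricci flow preserves asymptotic flatness, the integrability of $R$, and the mass. This is quoted from Dai-Ma \cite{DM} and Oliynyk-Woolgar \cite{OW}. Dai and Ma propagate the sharp curvature decay, recover coordinates at infinity from a theorem of Bando-Kasue-Nakajima, obtain integrability from $L^p$-estimates with $p\to1$, and then differentiate the mass. Oliynyk and Woolgar solve the Ricci-DeTurck flow in weighted Sobolev spaces. The most direct argument we know is the later one of Li \cite[Theorem 2.2]{Li}. He proves sharp decay for all derivatives of the curvature in a fixed chart, by an induction with one weighted maximum principle for each order, and then differentiates the mass, using results of McFeron-Sz\'ekelyhidi \cite{MS}.\\

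The second input is that $-8\Lap+R$ can be inverted in weighted spaces, with a conformal factor satisfying $w=1+O(r^{-1})$. The usual isomorphism theorem \cite{Ba} covers the rates $r^{-a}$ with $0<a<1$. The endpoint $a=1$, which is stated in \cite{H} without proof, takes a further argument involving the integrability of $R$.\\

Our aim is to replace both inputs by short direct arguments. The point is that in dimension three one needs much less than sharp decay. A change of the metric of size $O(r^{-2})$ affects neither asymptotic flatness nor the mass. To see that the Ricci flow makes only such a change, the scale-invariant bound $\abs{\Rm}\leq Cr^{-2}$ is enough, and because this bound is scale-invariant, the decay of all derivatives follows from it by rescaling. Thus a single barrier does all the work. The integrability of $R$ needs no estimate of its own, since for $R\geq0$ it is equivalent to the finiteness of the mass.\\

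The ingredients have precedents. Propagating curvature decay by the maximum principle is done in \cite{DM}; see also Lott-Zhang \cite[Appendix B]{LZ}. Combining scale-invariant bounds with Shi's estimates is familiar from conical geometries, see e.g.\ \cite{GS}. That the mass is constant because $g(t)-g(0)$ decays fast was noted in \cite[Remark 3.3]{OW}. Our bound for $w$ adapts the way Littman, Stampacchia and Weinberger \cite{LSW} estimate Green's functions by capacity and the Harnack inequality. The computation of the jump of the mass and the reason for its strictness are those of \cite{SY,H}. What we add is the reduction of the whole theorem to these few tools.\\

In Section \ref{secflow}, we recall the flow and state the result (Theorem \ref{main}). In Section \ref{secricci}, we treat the Ricci flow (Theorem \ref{thmricci}), and in Section \ref{secconf} the conformal change (Theorem \ref{thmconf}). In Section \ref{seciter}, we put the two together. Section \ref{secquest} contains two questions.

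\section{The flow and its long-time existence}\label{secflow}

As in \cite{H0}, the $O$-notation includes the decay of derivatives. We take this to mean all derivatives, as in \cite{Li}: writing $r=\abs{x}$, we say that $f=O(r^{-a})$ if $\abs{\partial^\ell f}\leq C_\ell r^{-a-\ell}$ for every $\ell\geq0$. A smooth, oriented, complete, connected three-manifold $(M,g)$ is \emph{asymptotically flat} (of order one) if the complement of a bounded open set is identified with $\{r\geq r_0\}\subset\RR^3$ and $g_{ij}-\delta_{ij}=O(r^{-1})$ there. We always take $r_0\geq 1$ so large that $\tfrac12\delta\leq g\leq2\delta$ on this end, and we write $M_r$ for the compact region bounded by $S_r$. We call $(M,g)$ \emph{admissible} if in addition $R$ is nonnegative and integrable.\\

Two facts about the flux will be used. First, $m_r$ is linear, and since $S_r$ has area $4\pi r^2$,
\begin{equation}\label{invisible}
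h_{ij}=O(r^{-2})\quad\Longrightarrow\quad \abs{m_r(h)}\leq C/r.
\end{equation}
Second, an asymptotically flat metric satisfies
\[
R\,dV=\left(\partial_i(\partial_jg_{ij}-\partial_ig_{jj})+O(r^{-4})\right)dx,
\]
because the remaining terms have the form $(g-\delta)*\partial^2g$ or $\partial g*\partial g$, compare \cite{Ba}. By the divergence theorem, $\int_{M_r}R\,dV-m_r(g)$ has a finite limit. Hence, if $R\geq0$, then $m(g)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{finite}
m(g)<\infty\quad\Longleftrightarrow\quad\int_MR\,dV<\infty.
\end{equation}

The flow is defined in terms of the following version of Perelman's surgery construction \cite{P}. We record the properties that we need; none of them involves asymptotic flatness or the mass.

\begin{theorem}[{Bessi\`eres-Besson-Maillot \cite[Theorem 5.5, Proposition 2.1]{BBM}}]\label{surgery}
Let $T<\infty$. Every complete oriented three-manifold with bounded curvature and positive injectivity radius is the initial condition of a surgical Ricci flow on $[0,T]$ with the following properties.
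\begin{enumerate}[(i)]
\item It consists of finitely many smooth complete Ricci flows with bounded curvature, defined on consecutive closed time intervals.
\item One passes from each to the next by cutting along a locally finite family of two-spheres, capping off with balls, and discarding some components. The metric is unchanged on the part that is kept. The spheres and the discarded parts lie in $\{R\geq c\}$ for some constant $c>0$.
\item If $R\geq0$ initially, then $R\geq0$ at all times.
\end{enumerate}
\end{theorem}

The last sentence of (ii) is built into the construction: one cuts and discards only where $R$ exceeds the canonical neighborhood threshold. Property (iii) holds because surgery does not lower $\inf R$, while between surgeries the maximum principle applies to
\begin{equation}\label{evolR}
(\partial_t-\Lap)R=2\abs{\Ric}^2.
\end{equation}

\begin{definition}[{mass-decreasing flow \cite{H}}]
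Let $(M,g_0)$ be admissible, fix $\eps>0$, and set $t_k=k\eps$. For $k=1,2,\ldots$ do the following.
\begin{itemize}
\item Starting from $g_{k-1}$ at time $t_{k-1}$, run the surgical Ricci flow of Theorem \ref{surgery}. For $t\in(t_{k-1},t_k]$, let $(M(t),g(t))$ be the component containing the end.
\item On $(M(t_k),g(t_k))$, solve $(-8\Lap+R)w_k=0$ with $w_k\to1$ at infinity, and put $g_k:=w_k^4g(t_k)$.
\end{itemize}
\end{definition}

\begin{theorem}[{Haslhofer \cite[Theorem 3]{H}}]\label{main}
For every admissible $(M,g_0)$ and every $\eps>0$, the mass-decreasing flow is defined on $[0,\infty)$, and all the metrics $g(t)$ and $g_k$ are admissible. We have $m(g(t))=m(g_{k-1})$ for $t\in(t_{k-1},t_k]$, and
\begin{equation}\label{jump}
m(g_k)-m(g(t_k))=-\int_{M(t_k)}\left(8\abs{\D w_k}^2+Rw_k^2\right)dV,
\end{equation}
where the right hand side is computed with respect to $g(t_k)$. It is strictly negative unless $g_{k-1}$ and all $g(t)$ with $t\in(t_{k-1},t_k]$ are flat.
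\end{theorem}

\section{Behavior at infinity I}\label{secricci}

Everything we need about the smooth Ricci flow at infinity is contained in the following estimate.

\begin{theorem}\label{thmricci}
Let $(M,g(t))_{t\in[0,T]}$ be a Ricci flow with bounded curvature such that $g(0)$ is asymptotically flat. Then, in the coordinates of $g(0)$,
\begin{equation}\label{difference}
g_{ij}(t)-g_{ij}(0)=O(r^{-2}).
\end{equation}
\end{theorem}

We will use Shi's local derivative estimate \cite{Shi} up to the initial time, in the form due to Lu \cite[Theorem 3.29]{MT}. Consider a Ricci flow on a three-manifold $U$, not necessarily complete, over a time interval $[0,T']\subset[0,T]$, and assume that the initial ball $B(p,\tfrac12)$ has compact closure in $U$. If $\abs{\Rm}\leq K$ at all times and $\abs{\D^i\Rm}\leq K$ at time zero for all $i\leq\ell$, then $\abs{\D^\ell\Rm}(p,t)\leq C(\ell,K,T)$ for all $t\in[0,T']$. The next lemma is this estimate at scale $1$ and at scale $r$.

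\begin{lemma}\label{scaling}
In the situation of Theorem \ref{thmricci}, let $\theta\in\{0,1\}$ and assume that $\abs{\Rm}\leq Cr^{-2\theta}$ on $\{r\geq r_0\}\times[0,T]$. Then $\abs{\partial^\ell\Ric_{ij}}\leq C_\ell r^{-(2+\ell)\theta}$ on $\{r\geq2r_0\}\times[0,T]$ for every $\ell\geq0$.
\end{lemma}

\begin{proof}
Given $x$ with $\abs{x}\geq2r_0$, put $\rho=\tfrac12\abs{x}^\theta$ and consider the Ricci flow
\[
h_{ij}(y,s):=g_{ij}(x+\rho y,\rho^2s),\qquad \abs{y}<1,\quad 0\leq s\leq T/\rho^2\leq4T.
\]
All of the following bounds are independent of $x$. The curvature of $h$ is bounded, so $h$ stays uniformly equivalent to $\delta$. At $s=0$ we have $\tfrac12\delta\leq h\leq2\delta$, and each $\partial^\ell h$ is bounded. By Shi's estimate, each $\D^\ell\Rm$ is bounded along $y=0$.

It remains to pass to partial derivatives. Since $\partial=\D+\Gamma*$, the $\ell$-th partial derivatives of a tensor are polynomials in its covariant derivatives of order at most $\ell$ and in the $\partial^i\Gamma$ with $i<\ell$. Applying this to the tensor $\partial_s\Gamma=h^{-1}*\D\Ric$ and integrating in $s$, we bound $\Gamma,\partial\Gamma,\partial^2\Gamma,\ldots$ along $y=0$, one after the other. Applying it to $\Ric$, we then bound $\partial^\ell\Ric_{ij}(h)=\rho^{2+\ell}\partial^\ell\Ric_{ij}(g)$.
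\end{proof}

\begin{proof}[Proof of Theorem \ref{thmricci}]
We work on $\{r\geq2r_0\}\times[0,T]$. The metrics $g(t)$ are uniformly equivalent to $\delta$, and $\partial g(t)$ is bounded by $\partial_tg=-2\Ric$ and Lemma \ref{scaling} with $\theta=0$. So $\Lap=\Lap_{g(t)}$ has bounded coefficients. Together with the standard inequality $(\partial_t-\Lap)\abs{\Rm}^2\leq C\abs{\Rm}^3$, this gives a constant $L$ such that
\[
\Lap r^{-4}\leq Lr^{-4},\qquad \Lap r\leq Lr,\qquad(\partial_t-\Lap)\abs{\Rm}^2\leq L\abs{\Rm}^2.
\]
Choose $A$ such that $\abs{\Rm}^2\leq Ar^{-4}$ where $t=0$ or $r=2r_0$. For $\sigma>0$, the barrier
\[
b:=e^{2Lt}\left(Ar^{-4}+\sigma r\right)
\]
satisfies $(\partial_t-\Lap)b\geq Lb$, and it exceeds the bounded function $\abs{\Rm}^2$ for large $r$. The maximum principle on compact annuli yields $\abs{\Rm}^2\leq b$. Letting $\sigma\to0$, we get $\abs{\Rm}\leq Cr^{-2}$, a bound which trivially extends to $r\geq r_0$. Now Lemma \ref{scaling} with $\theta=1$ says that $\partial_tg_{ij}=-2\Ric_{ij}=O(r^{-2})$ uniformly in $t$. Integrating in time gives (\ref{difference}).
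\end{proof}

\begin{cor}\label{corricci}
If moreover $g(0)$ is admissible and $R\geq0$ along the flow, then every $g(t)$ is admissible and $m(g(t))=m(g(0))$.
\end{cor}

\begin{proof}
The metric $g(t)$ is asymptotically flat by (\ref{difference}). It has the same finite mass as $g(0)$ by (\ref{invisible}), and therefore integrable scalar curvature by (\ref{finite}).
\end{proof}

\section{Behavior at infinity II}\label{secconf}

We turn to the conformal change. Besides the interior Schauder estimates, we use the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} on the annuli $A_r=\{r/2<\abs{x}<2r\}$ with $r\geq 2r_0$. After rescaling these annuli to unit size, the metrics are uniformly equivalent to $\delta$ and uniformly bounded in every $C^\ell$. Thus, every smooth $u\geq0$ on $A_r$ satisfies
\begin{equation}\label{harnack}
\max_{S_r}u\leq C\Big(\min_{S_r}u+r^2\sup_{A_r}\abs{\Lap u}\Big),
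\end{equation}
with $C$ independent of $r$ and $u$.

\begin{theorem}\label{thmconf}
Let $(M,g)$ be admissible. Then $(-8\Lap+R)w=0$ has a unique solution with $w\to1$ at infinity. It satisfies $0<w\leq1$ and $w=1+O(r^{-1})$. The metric $w^4g$ is admissible and scalar flat, and
\begin{equation}\label{confmass}
m(w^4g)-m(g)=-\int_M\left(8\abs{\D w}^2+Rw^2\right)dV.
\end{equation}
\end{theorem}

\begin{proof}
Since $R\geq0$, we can solve $(-8\Lap+R)w_\rho=0$ on $M_\rho$ with $w_\rho=1$ on $S_\rho$, and the maximum principle gives $0\leq w_\rho\leq1$. So $u:=1-w_\rho$ is nonnegative, vanishes on $S_\rho$, and satisfies $0\leq-8\Lap u\leq R$.

Let $2r_0\leq r\leq\rho/2$, and put $s:=\min_{S_r}u$ and $v:=\min(u,s)$. Along each coordinate ray, $v$ drops from $s$ on $S_r$ to $0$ on $S_\rho$. By Cauchy-Schwarz,
\[
s^2\leq\int_r^\rho\frac{d\tau}{\tau^2}\int_r^\rho(\partial_\tau v)^2\tau^2d\tau\leq\frac1r\int_r^\rho(\partial_\tau v)^2\tau^2d\tau.
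\]
Integrating over all rays, and then by parts, we obtain
\[
rs^2\leq C\int_{M_\rho}\abs{\D v}^2dV=C\int_{M_\rho}v\,(-\Lap u)\,dV\leq Cs\int_MR\,dV.
\]
Thus $s\leq C/r$. Since $R\leq Cr^{-3}$, inequality (\ref{harnack}) turns this into $u\leq C/r$ on all of $S_r$, with $C$ independent of $r$ and $\rho$.

By interior estimates, $w_\rho$ converges locally smoothly along a sequence $\rho\to\infty$ to a solution $w$ with $0\leq w\leq1$ and $1-w\leq C/r$. We have $(-8\Lap+R)(1-w)=R=O(r^{-3})$, so the Schauder estimates on the rescaled annuli give $1-w=O(r^{-1})$, derivatives included. Uniqueness follows from the weak maximum principle, and positivity from the strong one. The metric $w^4g$ is therefore asymptotically flat, with scalar curvature $w^{-5}(-8\Lap+R)w=0$.

Finally, $w^4g_{ij}-g_{ij}=4(w-1)\delta_{ij}+O(r^{-2})$. Let $\nu$ be the outward $g$-unit normal of $S_r$. By (\ref{invisible}),
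\[
m_r(w^4g)-m_r(g)=-8\int_{S_r}\partial_iw\,dA^i+o(1)=-8\int_{S_r}w\,\partial_\nu w\,dA_g+o(1).
\]
Since $\operatorname{div}(8w\D w)=8\abs{\D w}^2+Rw^2$, the divergence theorem gives (\ref{confmass}).
\end{proof}

\section{The iteration}\label{seciter}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g_{k-1}$ is admissible. Being asymptotically flat, it has bounded curvature and positive injectivity radius, so Theorem \ref{surgery} provides a surgical flow on $[t_{k-1},t_k]$ with $R\geq0$. We follow the component of the end through its finitely many smooth pieces. A smooth piece preserves admissibility and the mass by Corollary \ref{corricci}. So does the surgery after it: the set $\{R\geq c\}$ is compact, so there are only finitely many cuts, and a neighborhood of infinity is kept with its metric. Hence $g(t)$ is admissible with mass $m(g_{k-1})$ for all $t\in(t_{k-1},t_k]$. By Theorem \ref{thmconf}, the metric $g_k$ is well defined and admissible, and (\ref{jump}) holds. Every step has the same length $\eps$, so by induction the flow is defined on $[0,\infty)$.

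It remains to prove strictness. If $R$ vanishes at some point at the final time of a smooth piece, then the strong maximum principle for (\ref{evolR}) gives $R\equiv0$, and hence $\Ric\equiv0$, on the whole piece. In dimension three, this means that the piece is flat. So a piece containing a nonflat metric finishes with $R>0$ everywhere. Since surgery keeps a neighborhood of infinity, the next piece is nonflat as well. Continuing up to time $t_k$, we find that $g(t_k)$ has $R>0$, and the right hand side of (\ref{jump}) is negative.
\end{proof}

\section{Questions}\label{secquest}

We close with two questions that the above argument does not answer.
\begin{itemize}
\item How do the constants in (\ref{difference}) and in $w_k=1+O(r^{-1})$ depend on $k$?
\item Can one control them well enough to prove the conjecture from \cite{H} that $m(g(t))\to0$ as $t\to\infty$?
\end{itemize}
Theorem \ref{main} needs no such uniformity, because each step starts afresh from an admissible metric. This is why the rough bound $\abs{\Rm}\leq Cr^{-2}$ was sufficient here.

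\end{document}
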